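\documentclass[11pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\al}{\alpha}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{A short proof of smooth solvability for degenerate \\ parabolic equations under the Fichera condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chau--Weinkove on smooth solutions of linear parabolic equations which degenerate at the boundary of a bounded domain. Existence, uniqueness and tame estimates all follow from one energy inequality, which holds without boundary conditions. The same inequality gives their short time existence theorem for the porous medium equation without the Nash--Moser theorem.
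\end{abstract}

\maketitle

\section{Introduction}

This note concerns linear parabolic equations whose diffusion matrix degenerates at the boundary, so that no boundary data need be given. Chau--Weinkove \cite{CW}, adapting methods of Kohn--Nirenberg \cite{KN}, showed that a sign condition of Fichera \cite{Fi} leads to a unique solution which is smooth up to the boundary. Our purpose is to give a simpler proof. For other approaches to such equations see \cite{DH, Koch, OR}, and for further applications of the theorem see \cite{CW2}.

Let $\Omega\subset\mathbb{R}^n$ be a bounded domain with smooth boundary and outward unit normal $\nu$. The problem is
\begin{equation}\label{le}
\begin{split}
w_t={}&Lw+g\quad\textrm{on }\ov\Omega\times[0,\infty),\qquad Lw:=a^{ij}w_{ij}+b^iw_i+fw,\\
w(\cdot,0)={}&w_0,
\end{split}
\end{equation}
where $a^{ij},b^i,f,g$ are smooth on $\ov\Omega\times[0,\infty)$, the matrix $(a^{ij})$ is symmetric and nonnegative, and $w_0\in C^\infty(\ov\Omega)$. On $\partial\Omega\times[0,\infty)$ set
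\[
\kappa=-(\partial_ka^{ij})\nu_i\nu_j\nu_k,\qquad \beta=-(b^i-\partial_ja^{ij})\nu_i .
\]
With the labels of \cite{CW}, the conditions on the diffusion matrix at the boundary are
\[
\textrm{(A$_1$)}\quad a^{ij}\nu_i\nu_j=0,\qquad\qquad \textrm{(A$_2$)}\quad \kappa>0,
\]
while Fichera's condition and its two variants are
\[
\textrm{(B)}\quad \beta\ge0,\qquad\qquad \textrm{(B$'$)}\quad\beta>0,\qquad\qquad \textrm{(B$''$)}\quad b^i\nu_i\le0 .
\]

\begin{theorem}\label{thmlinear}
Assume \emph{(A$_1$)}, \emph{(A$_2$)} and \emph{(B)}. Then \eqref{le} has exactly one solution in $C^\infty(\ov\Omega\times[0,\infty))$. When $n=1$, condition \emph{(B$''$)} may be used in place of \emph{(B)}. In any dimension, \emph{(A$_2$)} may be dropped if \emph{(B$'$)} holds.
\end{theorem}

This contains \cite[Theorem 1.1 and Remark 1.1(i)]{CW}. There it is also assumed that $(a^{ij})>0$ in $\Omega$, that $w_0=0$, and that $g$ vanishes to infinite order at $t=0$.

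The proof in \cite{CW} adds to the equation an elliptic operator of high order $2N$, with $N$ boundary conditions. The new problem is solved by higher order parabolic theory, and the added operator has to be carried through a weighted energy estimate. Mixed derivatives are recovered by interpolation and Hardy inequalities, and uniqueness comes from a separate maximum principle.

Here we construct inner products of order $N$ in which $\langle Lw,w\rangle\le C\langle w,w\rangle$ for \emph{every} smooth $w$. This follows from a single pointwise identity, which treats normal, tangential, mixed and interior derivatives together. Uniqueness is then immediate. For existence we add a small inward drift and project the equation orthogonally onto finite dimensional spaces. The projection creates no terms to estimate. Apart from basic facts about Sobolev spaces, the only result from PDE theory that we use for Theorem \ref{thmlinear} is the classical regularity theorem for a uniformly elliptic Neumann problem.

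\begin{remark}
Several ingredients are borrowed. Weighting the top normal derivative by the distance to the boundary, and integrating the first commutator term by parts as an exact derivative, are taken from \cite{CW}, which follows \cite{KN}. Using the eigenfunctions of a high order inner product as a Galerkin basis is Temam's device for the Euler equations \cite{Te}; see also Kato--Lai \cite{KL}. What we add is the choice of weights in \eqref{weights} and the proof of Lemma \ref{key}, which make that device applicable even when $\beta$ vanishes.
\end{remark}

The application in \cite{CW} is to the porous medium equation $u_t=\Delta u^m$, $m>1$, on $\mathbb{R}^n$. For continuous, compactly supported data $u_0\ge0$ there is a unique weak solution \cite[Chapter 9]{V}. Its pressure $v=\frac{m}{m-1}u^{m-1}$ satisfies
\begin{equation}\label{PME}
v_t=(m-1)v\Delta v+|\nabla v|^2\quad\textrm{on }\Omega_t:=\{v(\cdot,t)>0\}.
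\end{equation}
Our method applies directly to this nonlinear problem, and recovers \cite[Theorem 1.2]{CW} without the Nash--Moser theorem.

\begin{theorem}\label{thmpme}
Let $1<m\le2$, or let $n=1$ and $m>1$. Suppose that $\Omega_0$ is a bounded smooth domain, and that the continuous initial pressure $v_0$ is smooth on $\ov\Omega_0$ with $\nabla v_0\neq0$ on $\partial\Omega_0$. Then for some $T>0$ the hypersurfaces $\partial\Omega_t$, $0\le t\le T$, are smooth, and $v$ is smooth on $\bigcup_{t\in[0,T]}\ov\Omega_t\times\{t\}$.
\end{theorem}

Smoothness for $t>0$, without the restriction on $m$, goes back to Daskalopoulos--Hamilton \cite{DH} and Koch \cite{Koch}.

Section \ref{seclinear} contains the whole proof of Theorem \ref{thmlinear}. In Section \ref{secfixed} we move \eqref{PME} to a fixed domain, and in Section \ref{seclast} we prove Theorem \ref{thmpme}.

\section{Solving the degenerate linear equation}\label{seclinear}

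Fix $T<\infty$. We write $\|\cdot\|_k$ for the norm of $H^k=H^k(\Omega)$, and $a^{ij}_l$ for $\partial_la^{ij}$. Put
\[
A_k=1+\sup_{t\in[0,T]}\big(\|a\|_{C^k(\ov\Omega)}+\|b\|_{C^k(\ov\Omega)}+\|f\|_{C^k(\ov\Omega)}\big).
\]

We begin by expressing $\kappa$ and $\beta$ invariantly. Let $\rho$ be a defining function of $\Omega$, positive inside. Since $a\ge0$, condition (A$_1$) gives $a^{ij}\rho_j=\rho Z^i$ for a smooth vector field $Z$. On the boundary, therefore, $\partial_i(a^{ij}\rho_j)=Z^i\rho_i=a^{ij}\rho_i\rho_j/\rho$. Evaluating this quotient by l'H\^opital's rule, we get
\begin{equation}\label{inv}
\frac{a^{ij}\rho_i\rho_j}{\rho}=\kappa|\nabla\rho|,\qquad L\rho=(\beta+\kappa)|\nabla\rho|\qquad\textrm{on }\partial\Omega .
\end{equation}
The left sides do not depend on coordinates. Note also that $\kappa\ge0$.

For $M\ge1$ and $0\le\ve\le1$, call the coefficients $(a,b)$ at a given time \emph{$(M,\ve)$-admissible} if $a\ge0$, (A$_1$) holds, their $C^2$ norms are at most $M$, and on $\partial\Omega$
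\begin{equation}\label{adm}
\beta\ge\ve\ \textrm{ and }\ \beta+\tfrac12\kappa\ge\tfrac1M\quad(\textrm{if }n\ge2),\qquad\qquad
\beta+\tfrac32\kappa\ge\tfrac1M\quad(\textrm{if }n=1).
\end{equation}
When $n=1$, (B$''$) says that $\beta+\kappa\ge0$. So in each case of Theorem \ref{thmlinear} there is an $M\ge A_2$ for which $(a,b)$ is $(M,0)$-admissible for all $t\in[0,T]$. It is thus enough to prove the following.

\begin{theorem}\label{thmT}
Suppose that $(a,b)$ is $(M,0)$-admissible on $[0,T]$, with $M\ge A_2$. Then \eqref{le} has exactly one solution in $C^\infty(\ov\Omega\times[0,T])$. If $w_0=0$ and $r=\lfloor n/2\rfloor+4$, then for every $\ell\ge0$,
\begin{equation}\label{tame}
\sup_{[0,T]}\|w\|_{C^\ell}\le C(\ell,T,M,\Omega)\sup_{[0,T]}\big(\|g\|_{C^{\ell+r}}+A_{\ell+r}\|g\|_{C^2}\big).
\end{equation}
\end{theorem}

Inequality \eqref{tame} is the tame estimate of \cite[Theorem 2.1]{CW}, except that we display the dependence on a low norm of $g$ and on the lower bound in \eqref{adm}. These are not listed in the statement there, but both enter its proof.

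\medskip

Cover $\ov\Omega$ by finitely many charts $U_\lambda$, with coordinates $x_1,\dots,x_{n-1},x_n=y$ which are smooth up to $\ov U_\lambda$. A boundary chart has the form $(0,1)^{n-1}\times[0,c)$, with $y$ the distance to $\partial\Omega$. An interior chart has closure in $\Omega$ and has the form $(1,2)^n$. In both cases $y$ is comparable to the distance to $\partial\Omega$. Choose $\xi_\lambda\in C_c^\infty(U_\lambda)$ with $\sum\xi_\lambda^2=1$.

Within a chart, all derivatives, integrals and coefficients of $L$ refer to its coordinates, and we usually omit $\lambda$. By (A$_1$) and \eqref{inv} with $\rho=y$,
\begin{equation}\label{flat}
a^{nj}=0,\qquad a^{nj}_l=0\ \ (l<n),\qquad a^{nn}_n=\kappa,\qquad b^n-a^{nj}_j=\beta\qquad\textrm{on }\{y=0\}.
\end{equation}

Fix $N\ge2$. For $0\le\ve\le1$, and constants $\theta,\delta\in(0,1)$ to be chosen, define
\begin{equation}\label{weights}
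\langle w,z\rangle_\ve=\sum_\lambda\sum_{|\al|\le N}\int_{U_\lambda}\xi_\lambda^2\,\omega_\al\,\partial^\al w\,\partial^\al z,\qquad
\omega_\al=\begin{cases}\theta^{\al_n}(y+\delta\ve)&\textrm{if }|\al|=N,\ \al_n\ge1,\\ \delta&\textrm{otherwise,}\end{cases}
\end{equation}
and $E_\ve(w)=\langle w,w\rangle_\ve$. In each chart put
\[
S_k=\sum_{|\al|=N,\ \al_n=k}(\partial^\al w)^2,\qquad S=S_0+\dots+S_N .
\]
All the weights are at least $c(y+\ve)$, and at each point some $\xi_\lambda^2$ is bounded below. Hence, with constants depending on $\theta,\delta$ but not on $\ve$,
\begin{equation}\label{equiv}
\|w\|_{N-1}^2+\sum_\lambda\int_{U_\lambda}\big((y+\ve)S+\xi^2S_0\big)\le CE_\ve(w)\le C'\|w\|_N^2 .
\end{equation}
In particular $E_\ve^{1/2}$ is an equivalent norm on $H^N$ when $\ve>0$.

The terms of $\partial^\al Lw$ which contain more than $|\al|$ derivatives of $w$ are
\[
P_\al w=a^{ij}\partial^\al w_{ij}+b^i\partial^\al w_i+\sum_l\al_l\,a^{ij}_l\,\partial^{\al-e_l}w_{ij},
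\]
where $e_l$ is the $l$th unit multi-index. We can now state the energy inequality. In this section the function $G$ will be $Lw+g$.

\begin{lemma}\label{key}
There are $\theta,\delta$, depending only on $N,M,\Omega$, with the following property. Let $(a,b)$ be $(M,\ve)$-admissible. Suppose that $w,G\in C^\infty(\ov\Omega)$ and $K,\Gamma\ge0$ satisfy
\begin{equation}\label{rem}
\|\partial^\al G-P_\al w\|_{L^2(U_\lambda)}\le K\|w\|_N+\Gamma\qquad\textrm{for all $\lambda$ and all $|\al|\le N$}.
\end{equation}
Then $\langle G,w\rangle_\ve\le C(E_\ve(w)+\Gamma^2)$, where $C$ depends only on $N,M,K,\Omega$.
\end{lemma}

\begin{proof}
Constants never depend on $\ve$, and they depend on $\theta$ or $\delta$ only after these have been chosen. Fix a chart and $|\al|\le N$. Write $u=\partial^\al w$, $k=\al_n$ and, when $\al_l\geq 1$, $z^l=\partial^{\al-e_l}w$. For any function $z$ and fixed $l$, the symmetry of $a$ gives
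\[
2a^{ij}_lz_{ij}z_l=a^{ij}_l\big(2(z_jz_l)_i-(z_iz_j)_l\big).
\]
Applying this to each $z^l$, we obtain the pointwise identity
\begin{equation}\label{identity}
\begin{split}
2uP_\al w={}&\partial_i\big(2ua^{ij}u_j+J^i\big)-2a^{ij}u_iu_j+R,\\
J^i:={}&(b^i-a^{ij}_j)u^2+\sum_l\al_l\big(2a^{ij}_lz^l_j\,u-\delta_{il}\,a^{pq}_lz^l_pz^l_q\big),
\end{split}
\end{equation}
where $-R$ consists of the terms of $\partial_iJ^i$ in which $\partial_i$ falls on a coefficient. Thus $J^i$ and $R$ are quadratic forms in the derivatives of $w$ of order $|\al|$. Their coefficients are bounded, in $C^1$ for $J^i$ and in $C^0$ for $R$. By \eqref{flat}, only $l=n$ contributes to the sum in $J^n$ at the boundary. The cross terms containing $a^{nj}_n$, $j<n$, cancel, leaving
\begin{equation}\label{flux}
J^n=(\beta+k\kappa)u^2-k\sum_{p,q<n}a^{pq}_nz^n_pz^n_q\qquad\textrm{on }\{y=0\}.
\end{equation}
The point is that the last sum involves only $k-1$ normal derivatives of $w$.

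Multiply \eqref{identity} by $\phi=\xi^2\omega_\al$ and integrate by parts, using $a^{nj}=0$ on $\{y=0\}$. Since $a\ge0$, we have $-2ua^{ij}\phi_iu_j-2\phi a^{ij}u_iu_j\le u^2a^{ij}\phi_i\phi_j/(2\phi)$, where the quotient is read as $0$ when $\xi=0$. Therefore
\begin{equation}\label{I}
I_\al:=2\int\phi\,uP_\al w\le-\int_{y=0}\phi J^n+\int\Big(\frac{a^{ij}\phi_i\phi_j}{2\phi}u^2-\phi_iJ^i+\phi R\Big).
\end{equation}

\emph{Case 1: $|\al|<N$ or $k=0$.} Here $\phi=\delta\xi^2$, so the last integral is at most $C\delta\|w\|_N^2$. If $|\al|<N$, the trace theorem gives the same bound for the boundary term. If $|\al|=N$ and $k=0$, then $n\ge2$ and $J^n=\beta u^2\ge\ve u^2$ on $\{y=0\}$. Summing,
\begin{equation}\label{case1}
\sum_{\textrm{Case 1}}I_\al\le C\delta\|w\|_N^2-\delta\ve\int_{y=0}\xi^2S_0 .
\end{equation}

\emph{Case 2: $|\al|=N$ and $k\ge1$.} Here $\phi=\theta^k\xi^2\eta$ with $\eta=y+\delta\ve$. By \eqref{adm} we have $\beta+(k-\frac12)\kappa\ge1/M$; for $n=1$ this uses $k=N\ge2$. In a boundary chart, extend $\kappa$ to be independent of $y$. Then \eqref{flat}, \eqref{flux} and Taylor's theorem for the coefficients give
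\begin{gather*}
\theta^{-k}\,\frac{a^{ij}\phi_i\phi_j}{2\phi}=\frac{a^{nn}}{2\eta}\xi^2+2\xi a^{nj}\xi_j+2\eta a^{ij}\xi_i\xi_j\le\frac\kappa2\xi^2+C\eta,\\
\theta^{-k}\phi_iJ^i\ge\xi^2J^n-C\eta S,\qquad\qquad J^n-\frac\kappa2u^2\ge\frac{u^2}M-CS_{k-1}-CyS .
\end{gather*}
In an interior chart these inequalities hold trivially with $\kappa=0$, because $y\ge1$. Let $\mu$ be Lebesgue measure on the chart plus $\delta\ve$ times Lebesgue measure on $\{y=0\}$. Inserting the inequalities in \eqref{I} and summing, we find $C_1\ge1$ such that
\[
\sum_{\textrm{Case 2}}I_\al\le-\int\xi^2\sum_{k=1}^N\theta^k\Big(\frac{S_k}M-C_1S_{k-1}\Big)d\mu+C\int\eta S .
\]
Choose $\theta=1/(2MC_1)$. The inner sum is then at least
\[
\frac1{2M}\Big(\sum_{k=1}^N\theta^kS_k-S_0\Big)\ge cS-S_0,\qquad c=\frac{\theta^N}{2M},
\]
and so
\begin{equation}\label{case2}
\sum_{\textrm{Case 2}}I_\al\le-c\int\xi^2S+\delta\ve\int_{y=0}\xi^2S_0+C\int\big(\eta S+\xi^2S_0\big).
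\end{equation}

The boundary integrals in \eqref{case1} and \eqref{case2} cancel. Add the two estimates, sum over the charts, and use $\|w\|_N^2\le C\sum_\lambda\int\xi^2S+C\|w\|_{N-1}^2$. Now choose $\delta$ so small that the term $C\delta\|w\|_N^2$ is absorbed. By \eqref{equiv},
\[
\sum_{\lambda,\al}I_\al\le-c'\|w\|_N^2+CE_\ve(w),\qquad c'>0 .
\]
Finally, by \eqref{rem}, $2\langle G,w\rangle_\ve$ differs from $\sum I_\al$ by at most $CE_\ve(w)^{1/2}(K\|w\|_N+\Gamma)$. Young's inequality finishes the proof.
\end{proof}

To produce solutions we use boundary regularity for coercive forms with natural boundary conditions. This is proved by Nirenberg's method of difference quotients \cite{N}; see \cite{L} and \cite[Chapter 2]{LM}.

\begin{theorem}\label{elliptic}
Let $B(\psi,z)=\sum_{|\al|,|\gamma|\le N}\int_\Omega c_{\al\gamma}\,\partial^\al\psi\,\partial^\gamma z$, with $c_{\al\gamma}\in C^\infty(\ov\Omega)$, satisfy $B(z,z)\ge c\|z\|_N^2$ on $H^N$ for some $c>0$. If $\psi\in H^N$, $\varphi\in H^k$ with $k\ge0$, and $B(\psi,z)=\int_\Omega\varphi z$ for all $z\in H^N$, then $\psi\in H^{k+2N}$.
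\end{theorem}

\begin{lemma}\label{galerkin}
Fix $N\ge4$ and $\theta,\delta$. Let $(\ve,t,w)\mapsto G_\ve(t,w)$ be a continuous map $[0,1]\times[0,T]\times H^{N-2}\to L^2$ which is bounded on bounded sets. Suppose that for all $w\in C^\infty(\ov\Omega)$ we have $G_\ve(t,w)\in C^\infty(\ov\Omega)$ and
\begin{equation}\label{onesided}
\langle G_\ve(t,w),w\rangle_\ve\le C(E_\ve(w)+1),
\end{equation}
with $C$ independent of $\ve,t,w$. Then there is $w\in C([0,T];H^{N-2})$ with $w(t)=w_0+\int_0^tG_0(s,w(s))\,ds$.
\end{lemma}

\begin{proof}
Fix $\ve>0$. The embedding $H^N\subset L^2$ is compact and dense, so the spectral theorem gives an orthonormal basis $\psi_1,\psi_2,\dots$ of $L^2$, with $\psi_j\in H^N$ and
\[
\langle\psi_j,z\rangle_\ve=\Lambda_j\int_\Omega\psi_jz\qquad\textrm{for all }z\in H^N.
\]
By Theorem \ref{elliptic}, each $\psi_j$ is smooth on $\ov\Omega$. The $L^2$ projection $\Pi_p$ onto the span of $\psi_1,\dots,\psi_p$ is orthogonal for $\langle\cdot,\cdot\rangle_\ve$ as well. In this span, solve the ordinary differential equation
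\[
w'=\Pi_pG_\ve(t,w),\qquad w(0)=\Pi_pw_0 .
\]
Then $E_\ve(w(0))\le E_\ve(w_0)$ and $\frac d{dt}E_\ve(w)=2\langle G_\ve(t,w),w\rangle_\ve\le 2C(E_\ve(w)+1)$. By Gronwall's inequality and \eqref{equiv}, the solution exists on $[0,T]$ and is bounded in $H^{N-1}$, hence Lipschitz in $t$ with values in $L^2$, uniformly in $p$ and $\ve$.

By the theorems of Rellich and Arzel\`a--Ascoli, the functions satisfying these two bounds form a compact subset of $C([0,T];H^{N-2})$. Since $\Pi_p\to\mathrm{Id}$ strongly on $L^2$, we may pass to the limit along subsequences in the integrated equation, first as $p\to\infty$ and then as $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmT}]
By the Leibniz rule, for $|\al|\le N$,
\begin{equation}\label{leibniz}
\|\partial^\al(Lw+g)-P_\al w\|_{L^2(U_\lambda)}\le C\sum_{j=2}^NA_j\|w\|_{N+2-j}+C\|g\|_N .
\end{equation}
So $G=Lw+g$ satisfies \eqref{rem} with $K=CA_N$ and $\Gamma=C\|g\|_N$.

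\emph{Uniqueness.} Lemma \ref{key} with $N=2$, $\ve=0$ and $g=0$ gives $\langle Lw,w\rangle_0\le CE_0(w)$, which extends by density to $w\in H^4$. By Gronwall's inequality, \eqref{le} has at most one solution in $C([0,T];H^4)\cap C^1([0,T];H^2)$.

\emph{Existence.} Let $Y$ be a smooth vector field on $\ov\Omega$ equal to $-\nu$ on $\partial\Omega$. Passing from $L$ to $L+\ve Y$ replaces $\beta$ by $\beta+\ve$. After we enlarge $M$, the new coefficients are $(M,\ve)$-admissible for all $\ve\in[0,1]$. By Lemma \ref{key} and \eqref{leibniz} for this operator, $G_\ve=Lw+\ve Yw+g$ satisfies \eqref{onesided}. Lemma \ref{galerkin} gives a solution in $C([0,T];H^{N-2})$, and hence in $C^1([0,T];H^{N-4})$, for each $N\ge6$. By uniqueness these solutions coincide. Thus $w\in C([0,T];H^k)$ for all $k$, and differentiating the equation in $t$ shows that $w$ is smooth. This already proves Theorem \ref{thmlinear}.

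\emph{The tame estimate.} Let $w_0=0$ and $\ve=0$. Lemma \ref{key} with $N=2$ and Gronwall's inequality give $\sup\|w\|_0\le C\sup\|g\|_2$. For general $N$, the interpolation inequalities for $C^k$ and $H^k$ norms give, with $s=(j-2)/N$,
\[
A_j\|w\|_{N+2-j}\le C\big(A_2\|w\|_N\big)^{1-s}\big(A_{N+2}\|w\|_0\big)^s .
\]
So by \eqref{leibniz} we may take $K=CM$ and $\Gamma=C\sup(\|g\|_N+A_{N+2}\|g\|_2)$. Lemma \ref{key} and Gronwall's inequality now give $\sup\|w\|_{N-1}\le C\Gamma$. Take $N=\ell+r-2$ and use the embedding $H^{N-1}\subset C^\ell$.
\end{proof}

\section{Reduction to a fixed domain}\label{secfixed}

Assume the hypotheses of Theorem \ref{thmpme} and write $\Omega=\Omega_0$. We use the same Hanzawa transformation as \cite{CW} (cf. \cite{DH, Hanz}). Let $\sigma>0$ be small. If $h\in C^\infty(\ov\Omega)$ and $\|h\|_{C^4}\le\sigma$, then $X(x)=x-h(x)\nabla v_0(x)$ is a diffeomorphism of $\ov\Omega$ onto its image. Define $v$ on $X(\ov\Omega)$ and $q$ on $\ov\Omega$ by
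\begin{equation}\label{hanzawa}
v\circ X=(1+h)v_0,\qquad q=v_0+\nabla v_0\cdot(\nabla v\circ X).
\end{equation}
For $h=0$ we have $q=v_0+|\nabla v_0|^2>0$ on $\ov\Omega$, so $q$ has a uniform positive lower bound when $\sigma$ is small. If $h$ depends on a parameter, differentiating the first equation in \eqref{hanzawa} gives
\begin{equation}\label{variation}
\dot v\circ X=q\dot h .
\end{equation}
Taking the parameter to be $t$, we see that \eqref{PME} is equivalent to
\begin{equation}\label{F}
h_t=F[h]:=\frac1q\big((m-1)v\Delta v+|\nabla v|^2\big)\circ X .
\end{equation}
By the chain rule, $F[h]$ is a smooth function of $(x,h,Dh,D^2h)$.

The next statement is essentially \cite[Proposition 3.1]{CW}. With \eqref{inv} it can be proved without writing out $F$.

\begin{proposition}\label{proplin}
If $\sigma$ is small, there is an $M$ such that the linearization $L$ of $F$ at any smooth $h$ with $\|h\|_{C^4}\le\sigma$ has $(M,0)$-admissible coefficients.
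\end{proposition}

\begin{proof}
The coefficients are smooth functions of $(x,h,Dh,D^2h)$, so their $C^2$ norms are bounded. Vary $h$ in the direction $w$. By \eqref{variation}, $v$ varies in the direction $z=(qw)\circ X^{-1}$. Differentiate the formula for $qF$. Omitting compositions with $X$, and ignoring terms of order zero in $w$, we have $\dot q\equiv\nabla v_0\cdot\nabla z$ and
\[
qLw\equiv(m-1)v\Delta z+(2\nabla v-F\nabla v_0)\cdot\nabla z .
\]
Hence $a=(m-1)v\,(DX)^{-1}(DX)^{-T}$, which is nonnegative and vanishes on $\partial\Omega$.

Now take $w$ to be the defining function $\rho=(1+h)v_0/q$, so that $z=v$. On $\partial\Omega$ the ignored terms vanish, and $F\,\nabla v_0\cdot\nabla v=Fq=|\nabla v|^2$. Thus on $\partial\Omega$,
\[
L\rho=\frac{|\nabla v|^2}q,\qquad\frac{a^{ij}\rho_i\rho_j}\rho=(m-1)\frac{|\nabla v|^2}q .
\]
By \eqref{inv},
\[
\kappa=(m-1)\tau,\qquad\beta=(2-m)\tau,\qquad\textrm{where }\ \tau=\frac{|\nabla v|^2}{(1+h)|\nabla v_0|}.
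\]
For small $\sigma$ the function $\tau$ has a uniform positive lower bound. So \eqref{adm} holds with $\ve=0$ if $m\le2$ or $n=1$.
\end{proof}

\section{Proof of Theorem \ref{thmpme}}\label{seclast}

We first check \eqref{rem} for $G=F[h]$. We use the Gagliardo--Nirenberg--Moser product inequality \cite[Chapter 13, \S3]{Ta}, which holds on a box by extension: if $|\gamma_1|+\dots+|\gamma_p|\le k$, then
\begin{equation}\label{moser}
\|\partial^{\gamma_1}z_1\cdots\partial^{\gamma_p}z_p\|_{L^2}\le C\big(\max_s\|z_s\|_{L^\infty}\big)^{p-1}\max_s\|z_s\|_{H^k}.
\end{equation}

\begin{lemma}\label{chain}
Let $h$ be smooth with $\|h\|_{C^4}\le\sigma$, and form $P_\al$ from the linearization of $F$ at $h$. Then for $|\al|\le N$,
\[
\|\partial^\al F[h]-P_\al h\|_{L^2(U_\lambda)}\le C(\|h\|_N+1),
\]
with $C$ independent of $h$.
\end{lemma}

\begin{proof}
If $|\al|\le2$, both terms are bounded pointwise. Let $|\al|\ge3$. In the chart write $F[h]=\Phi(W)$, where $W=(x,h,\partial h,\partial^2h)$. Then
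\[
\partial^\al F[h]=\Phi'(W)\,\partial^\al W+\sum_l\al_l\,\partial_l(\Phi'(W))\,\partial^{\al-e_l}W+\cdots,
\]
where the omitted terms involve derivatives of $W$ of order at most $|\al|-2$. So the terms containing a derivative of $h$ of order greater than $|\al|$ add up to $P_\al h$. Every other term is a bounded function times a product $\partial^{\gamma_1}h\cdots\partial^{\gamma_p}h$ with $4<|\gamma_s|\le N$ and $\sum(|\gamma_s|-2)\le N$. If $p\le1$ the required bound is clear. If $p\ge2$ then $\sum(|\gamma_s|-4)\le N-4$, and we apply \eqref{moser} to fourth derivatives of $h$, with $k=N-4$.
\end{proof}

Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ near $0$, and supported in $[0,\sigma)$. With $Y$ as in Section \ref{seclinear}, define
\[
G_\ve(h)=\chi(\|h\|_{C^4})\,\big(F[h]+\ve Yh\big),
\]
understood to be zero when $\|h\|_{C^4}\ge\sigma$. By Proposition \ref{proplin} and Lemmas \ref{chain} and \ref{key}, the function $F[h]+\ve Yh$ satisfies \eqref{onesided} whenever $\|h\|_{C^4}\le\sigma$. Multiplication by a number in $[0,1]$ preserves that inequality. So for each $N$, $G_\ve$ satisfies \eqref{onesided} for all smooth $h$. If $N>6+n/2$ then $H^{N-2}\subset C^4$, and Lemma \ref{galerkin} gives a solution $h^N\in C([0,1];H^{N-2})$ of
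\begin{equation}\label{cut}
h_t=G_0(h),\qquad h(0)=0 .
\end{equation}

Fix $k>6+n/2$. The map $G_0:H^{k+2}\to H^k$ is continuous, so the inequality \eqref{onesided} of order $k$, with $\ve=0$, extends by density to $H^{k+2}$. For $N\ge k+4$ we have $h^N\in C([0,1];H^{k+2})\cap C^1([0,1];H^k)$, and Gronwall's inequality bounds $\sup_t\|h^N\|_{k-1}$ independently of $N$. The $h^N$ are also uniformly Lipschitz in $t$ with values in $L^2$. A diagonal subsequence therefore converges in every $C([0,1];H^k)$ to a solution $h$ of \eqref{cut}. By continuity, $\chi(\|h\|_{C^4})=1$ on some interval $[0,T]$ with $T>0$. There $h$ solves \eqref{F}, and so it is smooth in $t$ as well.

Define $v$ by \eqref{hanzawa}. It is a smooth solution of \eqref{PME} on $\bigcup_{t\in[0,T]}X(\ov\Omega,t)\times\{t\}$ with initial value $v_0$. It is positive on $X(\Omega,t)$, and vanishes with nonzero gradient on the smooth hypersurface $X(\partial\Omega,t)$. Extend $u=(\frac{m-1}mv)^{1/(m-1)}$ by zero. Both $u$ and $\nabla u^m=u\nabla v$ are continuous and vanish on the moving boundary. Integration by parts thus shows that $u$ is a weak solution of $u_t=\Delta u^m$ on $\mathbb{R}^n\times[0,T]$. By uniqueness of weak solutions it is the solution in Theorem \ref{thmpme}, and $\Omega_t=X(\Omega,t)$. \qed

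\end{document}
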